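# All Solutions of Equations in Free Groups and Monoids with Involution: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diekert, Jeż and Plandowski proved that a PSPACE transducer can compute a finite graph describing all solutions of a system of equations with rational constraints over a free group or a free monoid with involution. We give a short, self-contained proof. It uses one transformation of equations, and one averaging argument bounds their length. Long repetitions, which cause most of the work in earlier proofs, are generated letter by letter at proportional speeds, so that their lengths can be compared by remembering rounding errors. We need no solver for linear Diophantine systems, no partial commutation and no case distinction on the involution. Each edge of our graph carries a single substitution. As in the original paper, it follows that finiteness of the solution set is decidable in PSPACE.

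## Introduction

A word equation asks for values of the variables that make two given words equal. Makanin showed that solvability is decidable, first in free monoids [10] and then in free groups [11], and Razborov [14] described the set of all solutions in a free group. Plandowski put solvability in free monoids into PSPACE [12] and later gave a graph representation of all solutions [13]. Diekert, Gutiérrez and Hagenah [4] extended the PSPACE bound to free groups with rational constraints, by way of free monoids with involution.

Jeż's *recompression* [8] made the subject much more accessible. One moves letters out of the variables and replaces pairs $ab$ and blocks $a^\ell$ by new letters, so that the solution shrinks while the equation stays short. With this technique Diekert, Jeż and Plandowski [5] proved the theorem considered here: in the presence of involution and rational constraints, a graph describing all solutions can be computed in polynomial space. Their proof works in phases and distinguishes five kinds of blocks. It treats block lengths by linear Diophantine systems and the constraints on blocks by idempotent powers.

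Ciobanu, Diekert and Elder [2, 3] simplified the description to a graph labelled by substitutions, that is, an EDT0L system, and improved the space bound. Theirs is the simplest earlier proof that we know. It alternates pair compression with a procedure that repeatedly halves blocks. That procedure needs additional variables and equations over partially commutative monoids, and arbitrary involutions require a further extension [2].

We obtain a description of the same form, for arbitrary involutions and constraints, from three observations.

1. A word whose factors of length two all lie in $\{ab,\bar b\bar a\}$ is determined by its first letter and its length, whatever $a$ and $b$ are. So pairs, powers and alternating words can be treated alike.
2. Summed over all pairs $ab$, the cost of preparing a compression is bounded in terms of the number of occurrences of variables, while the gain grows with the equation. So a long equation can always be shortened in one step.
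3. The conditions on the lengths of the blocks in a step are homogeneous linear equations. If all blocks are built simultaneously, each at a speed proportional to its length, these equations hold at every moment up to rounding. So small counters suffice to check them, and blocks need not be halved or measured.

Most ingredients have predecessors. The method is recompression, and the blocks in the first observation are the $ab$-blocks of [5]. Choosing one profitable pair at a time by counting appears in Jeż's expositions of the case without involution, see [9]. The form of the graph and the device of keeping the output inside the equation come from [2, 3]. Expanding letters that have left the equation is the simplification of solutions in [5]. Following a straight segment by a lattice path is a classical idea for linear systems, and Evetts and Levine [6] used it to build automata for equations in virtually abelian groups. Our contribution is to use it in place of block compression, and to reduce the rest of the argument to a single kind of step. The only nontrivial result used without proof is Savitch's theorem, NPSPACE = PSPACE [15]. We do not treat the separate bound of [5] on the running time for satisfiability.

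**Outline.** Section 1 fixes the notation and reduces free groups to free monoids with involution. Section 2 defines steps, states two lemmas about them and deduces the main theorem. Section 3 proves these lemmas. Section 4 deals with finiteness and with the size of the graph.

## 1 Preliminaries

### 1.1 Word equations over a free monoid with involution

An *involution* on a set is a map $x\mapsto\bar x$ with $\bar{\bar x}=x$. Fixed points are allowed. It extends to words by $\overline{x_1\cdots x_j}=\bar x_j\cdots\bar x_1$, and we call $\bar w$ the *mirror* of $w$. The empty word is $\varepsilon$. A *morphism* is a homomorphism of free monoids that commutes with the involution. A substitution specified on some symbols fixes all others, and in a product $fg$ the map $g$ is applied first.

The input consists of:

- finite sets with involution $A$ (constants) and $\Omega=\{X_1,\dots,X_k\}$ (variables);
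- equations $U=V$ with $U,V\in(A\cup\Omega)^*$;
- constraints $X\in L$ or $X\notin L$, where each $L\subseteq A^*$ is given by a nondeterministic finite automaton (NFA).

A *solution* is a morphism $\sigma:(A\cup\Omega)^*\to A^*$ that fixes $A$ and satisfies all equations and constraints. We identify it with the tuple $(\sigma(X_1),\dots,\sigma(X_k))$.

**Constraints.** Let the automata have $m$ states in total, and let $M$ be the monoid of Boolean $m\times m$ matrices. The transition matrices define a homomorphism $\rho:A^*\to M$. Whether $w$ satisfies the constraints on $X$ can be read off $\rho(w)$ in polynomial time, by inspecting the entries from initial to final states. A matrix that passes this test is *admissible* for $X$. We need no involution on $M$.

**Equations during the construction.** We put the trivial equations $X_1=X_1,\dots,X_k=X_k$ in front of the system. They will record the solution. Let $n\ge1$ be the maximum of $|A|$, $m$, the total length of the resulting system and its number of sides. Put $N=9n^2$. Let $C$ consist of $A$, of $3N$ new letters with $\bar c=c$, and of $3N$ new pairs of letters $c\neq\bar c$. From now on all letters of $C$ are called constants.

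**Definition 1.** A *node* $E$ is a list of equations over $C\cup\Omega$ together with a homomorphism $\rho_E:(C\cup\Omega)^*\to M$ that agrees with $\rho$ on $A$. The list has as many equations as the input system, total length $|E|\le N$, and at most $n$ occurrences of variables.

Let $B_E$ consist of $A$, the constants occurring in $E$, and their mirrors. Let $\Omega_E$ consist of the variables occurring in $E$ and their mirrors.

- A *solution* of $E$ is a morphism $\sigma$ that fixes the constants, makes all equations of $E$ true, and satisfies $\sigma(X)\in B_E^+$ and $\rho_E(\sigma(X))=\rho_E(X)$ for all $X\in\Omega_E$.
- An *interpretation* of $E$ is a morphism $\alpha:B_E^*\to A^*$ that fixes $A$, erases no letter, and satisfies $\rho(\alpha(b))=\rho_E(b)$ for all $b\in B_E$.

We write $f(E)$ for the list obtained by applying a substitution $f$ to every side of $E$.

A node $E$ is *initial* if it arises from the input system by erasing a mirror-closed set of variables whose constraints are satisfied by $\varepsilon$, and $\rho_E(X)$ is admissible for each remaining variable $X$. The solutions of the input are exactly the solutions of the initial nodes, with value $\varepsilon$ for the erased variables. In this correspondence $\sigma(X_j)$ is the left side of the $j$-th equation of $\sigma(E)$.

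A node is *final* if it has no variables and all its equations are true.

### 1.2 Word equations with rational constraints over free groups

Let $F$ be the free group over a finite set $\Gamma$. Put $A=\Gamma\cup\Gamma^{-1}$ and $\bar a=a^{-1}$. We identify the elements of $F$ with the *reduced* words, those without a factor $a\bar a$. A rational subset of $F$ is given by an NFA over $A$, as the image of its language. The following reduction is standard, and we include the proof.

**Proposition 1 ([4]).** *A system of equations and inequalities over $F$, with constraints $X\in L$ and $X\notin L$ for rational sets $L$, can be transformed in polynomial time into an input as in Section 1.1. Restriction to the original variables is a bijection from the solutions of the new system onto those of the old one.*

*Proof.* Replace an inequality $U\ne V$ by $U=YV$ and $Y\notin\{1\}$, with $Y$ new. By naming the prefixes of all sides with new variables, bring all equations into the form $xy=z$ with $x,y,z\in A\cup\Omega\cup\{\varepsilon\}$. The values of the new variables are determined by the old ones. Add the regular constraint that every variable is reduced.

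For reduced words $x,y,z$ we have $xy=z$ in $F$ if and only if
$$x=pq,\qquad y=\bar q r,\qquad z=pr$$
for some words $p,q,r$. Indeed, $q$ is the part of $x$ that cancels against $y$. These words are unique, because $2|q|=|x|+|y|-|z|$. So each group equation can be replaced by three word equations with three new variables.

For the constraints we follow Benois [1]. In each NFA, add an $\varepsilon$-transition from $s$ to $s'$ whenever some path from $s$ to $s'$ is labelled $a\bar a$, and repeat until nothing changes. This takes polynomial time and preserves the image in $F$. The language is now closed under cancellation, so it contains a reduced word exactly when that word belongs to the rational set. Finally, eliminate the $\varepsilon$-transitions. ∎

## 2 Graph representation of all solutions

We consider directed graphs whose edges are labelled by endomorphisms of $C^*$. A path with edge labels $h_1,\dots,h_t$ has the label $h_1\cdots h_t$. Fix distinct letters $c_1,\dots,c_k\in C\setminus A$.

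**Definition 2.** A *graph representation* of a set of $k$-tuples of words is a finite labelled graph with a source and a sink, such that the set equals
$$\{(h(c_1),\dots,h(c_k)) : h\text{ is the label of a path from the source to the sink}\}.$$

In [5] an edge may carry an infinite family of substitutions, indexed by the solutions of a linear Diophantine system. Definition 2 is the stricter format of [2, 3], with one substitution per edge.

### 2.1 Transforming the equation

Let $B$ be a mirror-closed set of constants. A *type* over $B$ is a set $T=\{ab,\bar b\bar a\}$ with $a,b\in B$. The types partition the words of length two. We also admit $T=\emptyset$ as a type.

A *$T$-chain* is a nonempty word over $B$ all of whose factors of length two lie in $T$. Cutting a word between every two adjacent letters $x,y$ with $xy\notin T$ factorises it into chains, called its *$T$-blocks*. Since $T$ is mirror-closed, the mirror of a chain is a chain, and the blocks of $\bar w$ are the mirrors of the blocks of $w$ in reverse order.

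**Lemma 1.** *Every letter $x$ has at most one successor, that is, at most one letter $y$ with $xy\in T$. Hence a $T$-chain is determined by its first letter and its length.*

*Proof.* If $ab$ and $\bar b\bar a$ begin with the same letter, then $a=\bar b$, so they are the same word. ∎

A step first moves new letters out of the variables and then merges adjacent constants. The new letters stand for chains, but the step does not say which ones.

**Definition 3.** Let $E,E'$ be nodes and $B=B_E$. A *step* from $E$ to $E'$ consists of a type $T$ over $B$, a morphism $\tau$ that fixes the constants, and a choice of replacements as in (S2), subject to three conditions.

- **(S1)** For $X\in\Omega_E$, the word $\tau(X)$ is nonempty and has the form $pXq$ or $pq$ with $p,q\in(C\setminus B)\cup\{\varepsilon\}$. Moreover $\rho_{E'}(\tau(X))=\rho_E(X)$, and $\rho_{E'}$ agrees with $\rho_E$ on $B$.
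- **(S2)** $E'$ arises from $\tau(E)$ by replacing disjoint factors $w\in C^+$ of its sides by letters $c\in C$. Each such pair $(c,w)$ is called a *merge*.
- **(S3)** $\tau(E)\ne E$ or $|E'|<|E|$.

Let $Z$ consist of the constants outside $B$ that occur in $\tau(E)$ or $E'$, and their mirrors. A *realisation* of the step is a morphism $h$ that fixes all symbols outside $Z$ and satisfies:

- for $z\in Z$, the word $h(z)$ is a $T$-chain over $B$ with $\rho_E(h(z))=\rho_{E'}(z)$;
- $h(c)=h(w)$ for every merge $(c,w)$.

Note that $|\tau(E)|\le|E|+2n\le2N$. Every step is sound, in the following sense.

**Lemma 2.** *Let $h$ realise a step from $E$ to $E'$, and let $\sigma'$ be a solution of $E'$. Then $E$ has a solution $\sigma$ with $\sigma(E)=h\sigma'(E')$.*

*Proof.* Put $\sigma(X)=h\sigma'\tau(X)$ for $X\in\Omega_E$. The word $\sigma'\tau(X)$ lies in $(B\cup Z)^+$, so $\sigma(X)\in B^+$. On $(B\cup Z)^*$ we have $\rho_Eh=\rho_{E'}$, and hence
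$$\rho_E(\sigma(X))=\rho_{E'}(\sigma'\tau(X))=\rho_{E'}(\tau(X))=\rho_E(X).$$
The maps $h,\sigma',\tau$ fix $B$, so $\sigma(E)=h\sigma'(\tau(E))$. This equals $h\sigma'(E')$, because $h(c)=h(w)$ for all merges. As the equations of $\sigma'(E')$ are true, so are those of $\sigma(E)$. ∎

The *weight* of a node $E$ with solution $\sigma$ and interpretation $\alpha$ is the pair
$$\Big(\sum_{X\in\Omega_E}|\alpha\sigma(X)|,\ |E|\Big).$$
Weights are compared lexicographically. The next two lemmas are proved in Section 3. The first says that steps lose no solution, and the second that the realisations of a step are generated by a finite graph.

**Lemma 3.** *Let $E$ be a node that contains a variable, with solution $\sigma$ and interpretation $\alpha$. Then there are a step from $E$ to a node $E'$, a realisation $h$ and a solution $\sigma'$ of $E'$ such that:*

1. *the restriction $\alpha'$ of $\alpha h$ to $B_{E'}^*$ is an interpretation of $E'$;*
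2. *$\alpha'\sigma'(E')=\alpha\sigma(E)$;*
3. *$(E',\sigma',\alpha')$ has smaller weight than $(E,\sigma,\alpha)$.*

**Lemma 4.** *For every step there is a labelled graph, its gadget, with an entry vertex without incoming edges and an exit vertex without outgoing edges, such that:*

1. *the labels of the paths from entry to exit are exactly the realisations of the step;*
2. *such a path with label $h$ has at most $2+\sum_{z\in Z}|h(z)|$ edges;*
3. *vertices and labelled edges have descriptions of polynomial length, which can be recognised in polynomial time given the step.*

### 2.2 Construction of the solution graph

Take all nodes, a source and a sink, and connect them as follows.

- From the source to each initial node, put an edge labelled by the identity.
- For each step from $E$ to $E'$, insert a separate copy of its gadget, identifying the entry with $E$ and the exit with $E'$.
- From each final node to the sink, put an edge whose label maps $c_j$ to the left side of the $j$-th equation of that node, for $j=1,\dots,k$.

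Delete all edges, and all vertices other than source and sink, that lie on no path from the source to the sink. Call the result $\mathcal G$.

**Theorem 1.** *There is a PSPACE transducer that, given a system of word equations with regular constraints over a free monoid with involution, outputs a graph representation of the set of all its solutions. The graph has at most exponential size, and it has an edge if and only if the system is solvable.*

*Proof.* We show that $\mathcal G$ has these properties. By Lemma 4, the paths from source to sink correspond to the sequences of steps through nodes $E_0,\dots,E_t$, with $E_0$ initial and $E_t$ final, together with realisations $h_1,\dots,h_t$. The tuple produced by such a path consists of the first $k$ left sides of $h_1\cdots h_t(E_t)$.

Given a path, start with the trivial solution of $E_t$ and apply Lemma 2 backwards. We obtain a solution $\sigma$ of $E_0$ with
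$$\sigma(E_0)=h_1\cdots h_t(E_t).\tag{1}$$
So the path produces a solution of the input.

Conversely, a solution of the input is a solution $\sigma$ of some initial node $E_0$. Start with the identity as interpretation and apply Lemma 3 as long as a variable is left. The weight decreases, so we reach a node $E_t$ without variables. It has a solution and is therefore final. Its interpretation is the restriction of $h_1\cdots h_t$, so (1) holds, and the corresponding path produces $\sigma$.

Nodes and steps have descriptions of polynomial length that can be recognised in polynomial time. By Lemma 4 the same holds for all vertices and edges, so they can be listed in polynomial space. By Savitch's theorem, reachability between two vertices is decidable in polynomial space, which tells us which of them to output. ∎

Apply the theorem to the system of Proposition 1, and keep only the letters $c_j$ that belong to the original variables. This gives the result for groups.

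**Corollary 1.** *There is a PSPACE transducer that, given a system of equations and inequalities with rational constraints over a free group, outputs a graph representation, of at most exponential size, of the set of all its solutions in reduced words.*

## 3 Compression step

In Sections 3.1 and 3.2 we fix $E$, $\sigma$ and $\alpha$ as in Lemma 3 and write $B=B_E$.

### 3.1 Reducing the equation

We want to replace $T$-blocks of $\sigma(E)$ by single letters. The obstacle is that a block may run across an end of a variable.

Each occurrence of a variable in a side $U$ corresponds to a factor of $\sigma(U)$. Call $X\in\Omega_E$ *exposed* to $T$ if, in $\sigma(E)$, the two adjacent letters that straddle the left end of some occurrence of $X$, or the right end of some occurrence of $\bar X$, form a word in $T$.

Let $|E|_X$ be the number of occurrences of $X$ in $E$, and put
$$d(X)=|E|_X+|E|_{\bar X},\qquad d(S)=\sum_{X\in S}d(X)\quad\text{for }S\subseteq\Omega_E.$$
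Then $d(\Omega_E)\le2n$, and $X$ is exposed to at most $d(X)$ types. Let $g(T)$ be the number of places in $E$ at which two adjacent constants form a word in $T$.

**Lemma 5.** *Let $T$ be a type over $B$, and let $S\subseteq\Omega_E$ contain all variables exposed to $T$. Suppose that either*

- *$g(T)>d(S)$, or*
- *$S\neq\emptyset$ and $|E|+d(S)\le N$.*

*Then the conclusion of Lemma 3 holds.*

*Proof.* We give names to certain blocks. The name $c_u$ of a block $u$ is a letter of $C\setminus B$. Different words get different names, and $\bar u$ is named together with $u$, by $c_{\bar u}=\overline{c_u}$. We put $h(c_u)=u$.

Up to mirroring, at most $2n$ blocks will be named when popping and at most $N+2n$ when merging. This is at most $2N$ in total. There are enough letters, since $B\setminus A$ meets at most $N$ of the sets $\{c,\bar c\}$.

*Popping.* For each $X\in\Omega_E$, mark the first block of $\sigma(X)$ if $X\in S$, and the last block if $\bar X\in S$. These may be the same block. Let $\sigma^\circ(X)$ be the unmarked part of $\sigma(X)$. To obtain $\tau(X)$ from $\sigma(X)$, replace each marked block by its name, and replace the unmarked part by $X$ if it is nonempty.

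The construction commutes with mirroring, so $\tau$ and $\sigma^\circ$ are morphisms. We have
$$\sigma(E)=\sigma^\circ h(\tau(E)),\qquad|\tau(E)|\le|E|+d(S).$$

Consider an occurrence of $X$ in a side $\tau(U)$ and the corresponding factor $\sigma^\circ(X)$ of $\sigma(U)$. No block of $\sigma(U)$ crosses the left end of this factor. If $X\in S$, this end is a boundary between two blocks of $\sigma(X)$. If $X\notin S$, it is the left end of an occurrence of $X$ in $U$, and $X$ is not exposed. The same argument, with $\bar X$ in place of $X$, applies to the right end. So the factor consists of whole blocks of $\sigma(U)$.

*Merging.* Each constant of $\tau(U)$ stands for a chain, and so lies within one block of $\sigma(U)$. Hence each block $u$ of $\sigma(U)$ outside the factors just considered corresponds to a factor $w\in C^+$ of $\tau(U)$ with $h(w)=u$. Replace every such $w$ by $c_u$. Call the resulting side $U'$ and the resulting list $E'$.

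Each of the adjacent pairs counted by $g(T)$ lies inside a replaced factor. Therefore
$$|E'|\le|E|+d(S)-g(T).\tag{2}$$
Under either hypothesis this is at most $N$, and the number of occurrences of variables has not grown.

Put $\rho_{E'}(c_u)=\rho_E(u)$ for all names, and $\rho_{E'}(X)=\rho_E(\sigma^\circ(X))$ for $X\in\Omega_E$. On all other symbols let $\rho_{E'}$ agree with $\rho_E$. Then $E'$ is a node, and (S1) and (S2) hold. If $S\ne\emptyset$, then $\tau(E)\neq E$. If $S=\emptyset$, then $g(T)>0$ and $|E'|<|E|$ by (2). So we have a step. Its set $Z$ is the set of names, and $h$ realises it.

The restriction $\alpha'$ of $\alpha h$ is an interpretation of $E'$. It fixes $A$, erases no letter, and satisfies $\rho(\alpha'(c_u))=\rho(\alpha(u))=\rho_E(u)=\rho_{E'}(c_u)$.

*The new solution.* For $v\in B^*$, define $\varphi(v)\in B_{E'}^*$ block by block. Replace a block $u$ of $v$ by $c_u$ if it has a name that belongs to $B_{E'}$, and by $\alpha(u)\in A^+$ otherwise. The map $\varphi$ commutes with mirroring. Checking one block at a time gives
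$$\rho_{E'}(\varphi(v))=\rho_E(v),\qquad\alpha'(\varphi(v))=\alpha(v).\tag{3}$$

Put $\sigma'(X)=\varphi(\sigma^\circ(X))$ for $X\in\Omega_{E'}$. Every block of $\sigma(U)$ either is a block of one of the factors $\sigma^\circ(X)$ or has its name at the corresponding place in $U'$. Hence
$$\sigma'(U')=\varphi(\sigma(U))\qquad\text{for every side }U.$$
So $\sigma'$ makes the equations of $E'$ true. By (3) it is a solution of $E'$, and $\alpha'\sigma'(E')=\alpha\sigma(E)$.

Finally, (3) gives $\alpha'\sigma'(X)=\alpha\sigma^\circ(X)$ for $X\in\Omega_{E'}$. If $S\neq\emptyset$, the first component of the weight therefore drops. If $S=\emptyset$, it is unchanged and the second component drops. ∎

### 3.2 Choosing the type

*Proof of Lemma 3.* If $|E|\le7n^2$, apply Lemma 5 with $T=\emptyset$ and $S=\Omega_E$. This is possible because $7n^2+2n\le N$.

Now let $|E|>7n^2$. As $E$ has at most $n$ sides, there are at least $|E|-n$ places with two adjacent symbols, and at most $2n$ of them involve a variable. Let $S_T$ be the set of variables exposed to $T$. Summing over all types, we get
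$$\sum_Tg(T)\ \ge\ |E|-3n\ >\ 4n^2\ \ge\ \sum_{X\in\Omega_E}d(X)^2\ \ge\ \sum_Td(S_T).\tag{4}$$
The last inequality holds because $X$ belongs to at most $d(X)$ of the sets $S_T$. So $g(T)>d(S_T)$ for some $T$, and Lemma 5 applies with $S=S_T$. ∎

### 3.3 Generating the blocks

**Idea.** Take the equation $XaX=aY$ with the solution $X=a^x$, $Y=a^{2x}$. The step above pops $X\mapsto p$ and $Y\mapsto q$, and it has the merges $(c,pap)$ and $(c,aq)$. The gadget must produce words $h(p),h(q),h(c)$ with
$$|h(c)|=2|h(p)|+1=|h(q)|+1.$$
If we wrote these words one after the other, we would have to remember $x$. Instead we write them simultaneously, $h(q)$ and $h(c)$ about twice as fast as $h(p)$. The differences between the three expressions then stay bounded.

*Proof of Lemma 4.* Fix a step, with the notation of Definition 3. A *candidate* is a substitution $f$ that maps each $z\in Z$ to a $T$-chain over $B$, with $|f(z)|=|f(\bar z)|$. It need not commute with mirroring. The *profile* of $f$ consists of:

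- for each $z\in Z$, the first letter of $f(z)$, its last letter, and the matrix $\rho_E(f(z))$;
- for each merge $(c,w)$, the *counter* $|f(c)|-|f(w)|$.

The profile determines whether $f$ is a realisation. The condition on matrices can be read off directly, and Lemma 1 settles the other two conditions.

- The words $f(\bar z)$ and $\overline{f(z)}$ are chains of the same length. They are equal if and only if the first letter of $f(\bar z)$ is the mirror of the last letter of $f(z)$.
- For a merge $(c,z_1\cdots z_j)$, we have $f(c)=f(z_1)\cdots f(z_j)$ if and only if the counter is zero, $f(c)$ and $f(z_1)$ have the same first letter, and for every $i<j$ the last letter of $f(z_i)$ and the first letter of $f(z_{i+1})$ form a word in $T$. Here $f(b)=b$ for $b\in B$.

The inner vertices of the gadget are all tuples in the format of a profile whose counters lie in $[-2N,2N]$. There are three kinds of edges.

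- *Start.* For each map $f:Z\to B$, an edge labelled $f$ leads from the entry to the profile of $f$.
- *Growth.* Given an inner vertex, let $Y\subseteq Z$ be nonempty and mirror-closed, and suppose that for each $z\in Y$ the recorded last letter has a successor $x_z$. There is an edge labelled by the substitution $z\mapsto zx_z$ for $z\in Y$. Its target is obtained as follows, provided the counters stay in range. For $z\in Y$, the last letter becomes $x_z$ and the matrix is multiplied on the right by $\rho_E(x_z)$. The counter of $(c,w)$ is increased by one if $c\in Y$, and decreased by the number of positions of $w$ that carry a letter of $Y$.
- *Stop.* From each inner vertex that passes the tests above, an edge labelled by the identity leads to the exit.

Claim 3 is clear from this description. If a path with label $f$ is extended by a growth edge, the new label maps $z\in Y$ to $f(z)x_z$ and agrees with $f$ elsewhere. By induction, the label of a path from the entry to an inner vertex is a candidate, and that vertex is its profile. So every path from entry to exit is labelled by a realisation. Each growth edge adds at least one letter, which gives claim 2.

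Conversely, let $h$ be a realisation, and let $\ell=\max_{z\in B\cup Z}|h(z)|$. For $t=1,\dots,\ell$ and $z\in B\cup Z$, let $f_t(z)$ be the prefix of $h(z)$ of length
$$\Big\lceil\frac t\ell\,|h(z)|\Big\rceil .$$
Each $f_t$ fixes $B$ and is a candidate. The values of $f_1$ are single letters, and $f_\ell=h$. From $f_t$ to $f_{t+1}$ every word grows by at most one letter, the words for $z$ and $\bar z$ grow together, and the longest word does grow.

It remains to check that the counters stay in range. For a merge $(c,z_1\cdots z_j)$ we have $|h(c)|=\sum_i|h(z_i)|$. Multiplying by $t/\ell$, we see that its counter for $f_t$ is one rounding error minus the sum of $j$ rounding errors, each in $[0,1)$. Its absolute value is thus at most $j\le|\tau(E)|\le2N$.

So the profiles of $f_1,\dots,f_\ell$ form a path in the gadget. Together with a start edge and a stop edge, it has label $h$. ∎

This completes the proof of Theorem 1 and Corollary 1.

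## 4 Applications

**Theorem 2.** *In the settings of Theorem 1 and Corollary 1, there are infinitely many solutions if and only if $\mathcal G$ has a directed cycle. Hence finiteness of the solution set is decidable in PSPACE.*

*Proof.* By the bijection in Proposition 1, it suffices to treat monoids. If $\mathcal G$ has no cycle, it has finitely many paths, so there are finitely many solutions.

Suppose that there are finitely many solutions. Let $K$ bound the total length of $\sigma(E_0)$ over all initial nodes $E_0$ and their solutions $\sigma$. Consider a path from source to sink through nodes $E_0,\dots,E_t$, whose steps have morphisms $\tau_i$ and realisations $h_i$. Let $\lambda_i$ be the number of occurrences of constants in $h_1\cdots h_i(E_i)$. By (1) we have $\lambda_t\le K$.

The maps $h_i$ erase no letter, and
$$h_i(E_i)=h_i(\tau_i(E_{i-1})),\qquad h_i(E_{i-1})=E_{i-1}.$$
Hence $\lambda_i\ge\lambda_{i-1}$, with strict inequality if $\tau_i(E_{i-1})\neq E_{i-1}$. This happens at most $K$ times. By (S3) every other step shortens the node, so $t\le(K+1)(N+1)$.

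For each letter $z$ in the set $Z$ of the $i$-th step, $h_i(z)$ or its mirror is a factor of $h_i(E_i)$. Thus $|h_i(z)|\le\lambda_i\le K$, and by Lemma 4 each passage through a gadget has at most $2+|C|K$ edges.

So the paths from source to sink have bounded length. Since every edge of $\mathcal G$ lies on such a path, $\mathcal G$ has no cycle.

The existence of a cycle in $\mathcal G$ is a reachability question, which is decidable in polynomial space as in the proof of Theorem 1. ∎

**Remark.** The same proof gives a smaller graph after a simple preprocessing. Replace the occurrences of each variable $X$ in the input by fresh variables $Y_1,Y_2,\dots$, and add the equations $X=Y_1$, $Y_1=Y_2$, and so on. Then $d(X)=O(1)$ for all variables, and no step increases $d(X)$. The sum of squares in (4) becomes $O(n)$, so $N=O(n)$ suffices. Also, $M$ may be any finite monoid recognising the constraints. A vertex is then described by $O(n(\log n+\log|M|))$ bits. If there are no constraints, or if the only constraint is that words are reduced, $|M|$ can be taken polynomial in $n$. The graph then has $2^{O(n\log n)}$ vertices, as in [3].
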